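\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[textwidth=16.1cm,centering]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{step}{Step}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spt}{spt}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Hm}{\mathscr{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
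0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title{Ferronematics: integrality of the limiting interface\\ by counting transitions on circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider critical points of a planar model for ferronematics, in which a
$\Q$-tensor field is coupled to a magnetisation field $\M$ with strength $\beta$.
As a small parameter $\eps$ tends to zero, the potential energy of $\M$
concentrates on a rectifiable $1$-varifold. Dipasquale and Tonegawa proved that,
for $\sqrt2\beta>1$, its multiplicity is an integer multiple of an explicit
constant. We give a short, direct proof. Liouville's theorem and Modica's
inequality control the discrepancy. The Pohozaev identity then selects small
circles on which the energy can be computed by counting transitions between the
wells. The argument needs neither sharp decay rates nor an integrality theorem for
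the scalar Allen--Cahn equation, and it also covers the endpoint $\sqrt2\beta=1$.
\end{abstract}

\section*{Introduction}

Critical points of the scalar Allen--Cahn functional with bounded energy converge
to stationary varifolds of integer multiplicity~\cite{HT}. For planar systems,
Bethuel~\cite{B} obtained a stationary rectifiable limit, but the multiplicity
need not be quantised. One source of difficulty is that Modica's
inequality~\cite{Modica}, which bounds the elastic energy density by the potential
one, is a property of scalar equations. This paper deals with a system for which
quantisation does hold, because the potential selects one direction strongly enough.

\vskip5pt

The system describes thin films of \emph{ferronematics}, that is, nematic liquid
crystals doped with magnetic nanoparticles; see~\cite{Bisht,CMSW} for the physical
background. Let $\Omega\subset\R^2$ be a smooth, bounded, simply connected domain
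and let $\beta>0$. The unknowns are a field $\Q$ of symmetric, traceless
$2\times2$ matrices and a field $\M\colon\Omega\to\R^2$. Their energy is
\begin{gather*}
 \F_\eps(\Q,\M):=\int_\Omega\left\{\frac12\abs{\nabla\Q}^2
 +\frac\eps2\abs{\nabla\M}^2+\frac1{\eps^2}f_\eps(\Q,\M)\right\}\dd x,\\
 f_\eps(\Q,\M):=\frac14\big(\abs\Q^2-1\big)^2+\frac\eps4\big(\abs\M^2-1\big)^2
 -\eps\beta\,\Q\M\cdot\M+\chi_\eps ,
\end{gather*}
with the constant $\chi_\eps$ fixed by $\inf f_\eps=0$. Critical points solve
\begin{align}
 \eps^2\Delta\Q_\eps&=\big(\abs{\Q_\eps}^2-1\big)\Q_\eps
 -\eps\beta\Big(\M_\eps\otimes\M_\eps-\tfrac12\abs{\M_\eps}^2\I\Big),\label{eq:Q}\\
 \eps^2\Delta\M_\eps&=\big(\abs{\M_\eps}^2-1\big)\M_\eps-2\beta\,\Q_\eps\M_\eps.\label{eq:M}
\end{align}
Our standing assumptions are those of~\cite{CDS1,CDS2,DT}. We fix
$\n_{\rm bd}\in C^1(\partial\Omega,\mathbb S^1)$ and a sequence of critical points,
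with $\eps\to0$, such that on $\partial\Omega$
\[
 \Q_\eps=\sqrt2\Big(\n_{\rm bd}\otimes\n_{\rm bd}-\frac\I2\Big)
 \quad\text{and either}\quad
 \M_\eps=(1+\sqrt2\beta)^{1/2}\n_{\rm bd}\quad\text{or}\quad\partial_\nu\M_\eps=0 .
\]
We also assume that $\eps^{-2}\int_\Omega f_\eps(\Q_\eps,\M_\eps)\,\dd x$ is bounded
independently of $\eps$.

The potential seen by the magnetisation is
\[
 V(\Q,\M):=\ell(\Q,\M)-\min_{y\in\R^2}\ell(\Q,y),\qquad
 \ell(\Q,\M):=\frac14\big(\abs\M^2-1\big)^2-\beta\,\Q\M\cdot\M .
\]
By~\cite{CDS1,CDS2}, the densities
\[
 \nu_\eps:=\frac\eps2\abs{\nabla\M_\eps}^2+\frac{f_\eps(\Q_\eps,\M_\eps)}{\eps^2},\qquad
 \mu_\eps:=\frac{\frac12\abs{\nabla\Q_\eps}^2+\nu_\eps}{\abs{\log\eps}},\qquad
 \zeta_\eps:=\frac{V(\Q_\eps,\M_\eps)}\eps
\]
are bounded in $L^1(\Omega)$. We pass once and for all to a subsequence along which
they converge weakly$^*$ to measures $\nu_\star$, $\mu_\star$, $\zeta_\star$. The
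following result of Canevari, Dipasquale and Stroffolini defines the limiting
interface.

\setcounter{mainthm}{-1}
\begin{mainthm}[{\cite[Theorem~A]{CDS1}, \cite[Theorem~B]{CDS2}}]\label{thm:CDS}
The set $\spt\mu_\star$ is finite. The set
$\mathfrak S_\star:=\spt\nu_\star\setminus\spt\mu_\star$ is $\Hm^1$-rectifiable, with
locally finite measure, and
\[
 \zeta_\star=\mathfrak v_\star\,\Hm^1\mres\mathfrak S_\star
\]
for a positive, locally integrable function $\mathfrak v_\star$ on $\mathfrak S_\star$.
\end{mainthm}

Let $\mathbb V_\star$ be the rectifiable varifold carried by $\mathfrak S_\star$ with
multiplicity $\mathfrak v_\star$, and write $\N:=\{0,1,2,\dots\}$. We prove the
following.

\begin{mainthm}\label{thm:main}
Assume that $\sqrt2\beta\ge1$, and set
\[
 \sigma_\beta:=\frac{\sqrt2}3\big(1+\sqrt2\beta\big)^{3/2}.
\]
At every point $x_0\in\Omega\setminus\spt\mu_\star$, the density
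\[
 \Theta(x_0):=\lim_{r\to0}\frac{\zeta_\star(B(x_0,r))}{2r}
\]
exists and belongs to $\sigma_\beta\N$. Consequently, $\sigma_\beta^{-1}\mathbb V_\star$
has integer multiplicity: the function $\sigma_\beta^{-1}\mathfrak v_\star$, identified
with its precise representative $\sigma_\beta^{-1}\Theta$, takes values in $\N$.
\end{mainthm}

For $\sqrt2\beta>1$, this is the main theorem of Dipasquale and Tonegawa~\cite{DT}.
They decompose $\M_\eps$ along the eigenvectors of $\Q_\eps$, as in~\cite{CMSW}, and
observe that strong coupling gives a favourable sign in the equation for the
transversal component. They prove a convergence rate for $(\abs{\Q_\eps}-1)/\eps$
and, by an iteration, fast decay of that component. The other component then solves
a scalar equation whose right-hand side is small enough for the integrality theorem
of Nagase and Tonegawa~\cite{NT} to apply.

We keep the decomposition and the sign observation of~\cite{DT}, but replace the
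rest. The sign shows that every blow-up at scale $\eps$ is scalar, and so obeys
Modica's inequality. One test function shows that little energy lies near the
wells. Hence the elastic energy of $\M_\eps$ is asymptotically bounded by its
potential energy. The Pohozaev identity now provides small circles around $x_0$
which carry potential energy close to $2\Theta(x_0)$, and along which $\M_\eps$
behaves like a one-dimensional solution. Each transition between the wells costs
$\sigma_\beta$, and a closed curve contains an even number of them. This is why
$\Theta(x_0)\in\sigma_\beta\N$, even at junctions. The proof uses no lemma
of~\cite{DT} and no integrality theorem. Theorem~\ref{thm:CDS} serves only to
translate the statement about $\Theta$ into one about $\mathbb V_\star$.

The individual tools have precedents. Controlling the discrepancy by blow-up and
Modica's inequality is an idea of Chen~\cite{Chen}. The smallness of the energy near
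the wells and the counting of layers along a slice are ingredients
of~\cite[Section~5]{HT}. The monotonicity of $\zeta_\star(B(x_0,r))/r$ is known
from~\cite{B,CDS2}. Related counts appear in~\cite{Gui}, for planar entire
solutions, and in~\cite{GL}, along small loops and under a bound on the Morse index.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} sets up the notation and states the estimates that we
quote. Section~\ref{sec:asymp} contains the blow-up lemma and the estimate near the
wells. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminary results}\label{sec:prelim}
\setcounter{equation}{0}
\numberwithin{equation}{section}

We fix $x_0\in\Omega\setminus\spt\mu_\star$ and translate it to the origin. We write
$B_r:=B(0,r)$, choose $R$ with $\overline{B_{2R}}\subset\Omega\setminus\spt\mu_\star$,
and set $B:=B_R$. The subscript $\eps$ is dropped from $\Q_\eps$, $\M_\eps$ and their
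components, and $\eps$ is always small. Constants $C$ may depend on $\beta$, $x_0$,
$R$ and the given sequence, but on nothing else. Integrals are taken with respect to
area, or to length on circles. Finally,
\[
 b:=\sqrt2\beta\ge1,\qquad a:=\sqrt{1+b}\ge\sqrt2,\qquad \rho:=\abs\Q .
\]

\subsection{A priori bounds}
We quote the following bounds, which hold for every $\beta>0$; see
\cite[Lemma~1.6]{CDS1} and \cite[Proposition~2.3]{CDS2} for~\eqref{eq:bounds}, and
\cite[Proposition~2.6]{CDS1} for~\eqref{eq:L6}:
\begin{gather}
 \norm\Q_{L^\infty(\Omega)}+\norm\M_{L^\infty(\Omega)}
 +\int_\Omega\big(\eps\abs{\nabla\M}^2+\zeta_\eps\big)\le C,\label{eq:bounds}\\
 \norm{\nabla\Q}_{L^6(B_{2R})}+\norm{\frac{\rho-1}\eps}_{L^6(B_{2R})}\le C.\label{eq:L6}
\end{gather}
By~\eqref{eq:L6} and Morrey's inequality, $\Q$ is bounded in $C^{0,2/3}(B_{2R})$.
Since $\rho\to1$ in $L^6$, it follows that $\rho\to1$ uniformly in $B_{2R}$, and we
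may assume $\rho\ge1/2$ there. After the change of variable $x=\eps y$, the system
\eqref{eq:Q}--\eqref{eq:M} has polynomial right-hand sides with bounded
coefficients. Interior elliptic estimates therefore give
\begin{equation}\label{eq:derivatives}
 \abs{\nabla^j\Q}+\abs{\nabla^j\M}\le C\eps^{-j}\qquad\text{in }B_{3R/2},\quad j=1,2,3.
\end{equation}

\subsection{Decomposition of $\M$ and of the potential}
In the disc $B_{2R}$ there is a smooth orthonormal frame $(\n,\m)$ such that
$\sqrt2\,\Q=\rho\,(\n\otimes\n-\m\otimes\m)$. We have
$\abs{\nabla\Q}^2=\abs{\nabla\rho}^2+4\rho^2\abs{\nabla\n}^2$, so
$\abs{\nabla\n}=\abs{\nabla\m}\le\abs{\nabla\Q}$. Write
\[
 \M=u\,\n+v\,\m .
\]
Then~\eqref{eq:M} becomes
\begin{equation}\label{eq:Mframe}
 \eps^2\Delta\M=\Y:=\big(\abs\M^2-1-b\rho\big)u\,\n+\big(\abs\M^2-1+b\rho\big)v\,\m .
\end{equation}
Since $\beta\,\Q\M\cdot\M=\frac12b\rho(u^2-v^2)$, completing the square gives
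\begin{equation}\label{eq:V}
 V=\frac14\big(\abs\M^2-1-b\rho\big)^2+b\rho v^2,\qquad
 \ell=V-\frac{b\rho}2-\frac{b^2\rho^2}4 .
\end{equation}
Locally, $\rho$, $\n$, $\m$, $u$, $v$ and $V$ are smooth functions of $(\Q,\M)$, so
they also satisfy~\eqref{eq:derivatives}.

For $\rho=1$ and $v=0$, the potential $V$ reduces to $W(u)$, where
\begin{equation}\label{eq:W}
 W(t):=\frac14(t^2-a^2)^2,\qquad
 \int_{-a}^a\sqrt{W(t)/2}\,\dd t=\frac{\sqrt2}3a^3=\sigma_\beta .
\end{equation}
From~\eqref{eq:V} and the boundedness of $\Q$ and $\M$ we obtain, in $B$,
\begin{equation}\label{eq:compare}
 V\le C\big(W(u)+v^2+(\rho-1)^2\big),\qquad W(u)+v^2\le C\big(V+(\rho-1)^2\big).
\end{equation}
Hence, by~\eqref{eq:bounds} and~\eqref{eq:L6},
\begin{equation}\label{eq:small}
 \int_B\big(W(u)+v^2\big)\le C\eps,\qquad\int_B(\rho-1)^2\le C\eps^2 .
\end{equation}

\subsection{The discrepancy and Modica's inequality}
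We define the \emph{discrepancy}, with the sign convention of~\cite{HT}, by
\[
 \xi_\eps:=\frac\eps2\abs{\nabla\M}^2-\zeta_\eps ,
\]
and denote its positive part by $\xi_\eps^+$. The only fact that we import from the
scalar theory is Modica's inequality~\cite{Modica}: \emph{if $F\in C^2(\R)$ is
non-negative and $U\in C^3(\R^n)$ is a bounded solution of $\Delta U=F'(U)$, then
$\frac12\abs{\nabla U}^2\le F(U)$ in $\R^n$.}

\section{Asymptotics in the regime $\sqrt2\beta\ge1$}\label{sec:asymp}

The aim of this section is to prove that $\xi_\eps^+\to0$ in $L^1_{\rm loc}(B)$. We
begin with a pointwise statement at scale $\eps$.

\begin{lemma}\label{lem:blowup}
As $\eps\to0$, uniformly in $B$,
\begin{equation}\label{eq:scalar}
 V-W(u)\to0,\qquad\eps\abs{\nabla\M-\n\otimes\nabla u}\to0,\qquad\eps\,\xi_\eps^+\to0 .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove~\eqref{eq:scalar} at arbitrary points $x_\eps\in B$, along a
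subsequence of any given subsequence. Regard all fields as functions of
$y=(x-x_\eps)/\eps$. By~\eqref{eq:derivatives}, they converge in
$C^2_{\rm loc}(\R^2)$ along a subsequence. The uniform H\"older bound in the variable
$x$ forces the limit of $\Q$ to be a constant matrix, of norm~$1$. So the limit of
the frame $(\n,\m)$ is constant too. By~\eqref{eq:Mframe}, the limits $\bar u$,
$\bar v$ of $u$, $v$ are bounded, smooth solutions of
\[
 \Delta\bar u=(\bar u^2+\bar v^2-a^2)\,\bar u,\qquad
 \Delta\bar v=(\bar u^2+\bar v^2+b-1)\,\bar v\qquad\text{in }\R^2 .
\]
Since $b\ge1$, we have $\Delta(\bar v^2)\ge2\bar v^4$. A bounded subharmonic function
on the plane is constant, so $\bar v^2$ is constant, and the same inequality gives
$\bar v\equiv0$. Thus $\Delta\bar u=W'(\bar u)$, and
$\frac12\abs{\nabla\bar u}^2\le W(\bar u)$ by Modica's inequality. Evaluating at $y=0$
gives the three assertions.
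\end{proof}

The bound $\xi_\eps^+=o(1/\eps)$ is sufficient on sets of area $O(\eps)$. It remains
to treat the region where $u$ is near the wells. For $0<\delta\le a/4$, let
\[
 T=T_{\eps,\delta}:=\{x\in B:\ \abs{u(x)}\ge a-\delta\}.
\]

\begin{lemma}\label{lem:wells}
For $0<\delta\le a/4$ and every non-negative $\phi\in C^1_c(B)$,
\[
 \limsup_{\eps\to0}\int_T\phi\,\big(\eps\abs{\nabla\M}^2+\zeta_\eps\big)
 \le C\delta\,\limsup_{\eps\to0}\int_B\phi\,\eps\abs{\nabla\M}^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta(t)$ be the truncation of $at/(a-\delta)$ to the interval $[-a,a]$. Put
\[
 g:=u-\theta(u),\qquad \X:=\M-\theta(u)\,\n=g\,\n+v\,\m .
\]
Testing~\eqref{eq:Mframe} with the Lipschitz field $\phi\X/\eps$ and
using~\eqref{eq:bounds}, we get
\begin{equation}\label{eq:test}
 \int_B\phi\Big(\eps\,\nabla\M:\nabla\X+\frac1\eps\,\Y\cdot\X\Big)
 \le C\eps\int_B\abs{\nabla\M}\abs{\nabla\phi}=O(\sqrt\eps).
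\end{equation}

In the chain rule we may take $\theta'(u)=0$ on $T$, because $\nabla u=0$ a.e.\ on
$\{\abs u=a-\delta\}$. Off $T$ we have $\theta'(u)=a/(a-\delta)\le1+\delta$, because
$a-\delta\ge1$. Since $\partial_iu=\n\cdot\partial_i\M+\M\cdot\partial_i\n$, it follows
that
\[
 \nabla\M:\nabla\X\ge(\mathbf 1_T-\delta)\abs{\nabla\M}^2-C\abs{\nabla\M}\abs{\nabla\Q}.
\]
The last term contributes $O(\sqrt\eps)$ to~\eqref{eq:test}, by~\eqref{eq:bounds}
and~\eqref{eq:L6}.

Next, we expand
\[
 \Y\cdot\X=(u^2-a^2)\,ug+\big(ug+u^2+v^2+b-1\big)v^2+b(\rho-1)(v^2-ug).
\]
Since $\abs g\le\big|\abs u-a\big|\le2\sqrt{W(u)}$, the third term contributes
$O(\sqrt\eps)$ to~\eqref{eq:test}, by the Cauchy--Schwarz inequality
and~\eqref{eq:small}. Off $T$ we have $ug=-\delta u^2/(a-\delta)\in[-u^2,0]$, so the
first two terms are non-negative. On $T$ we have $ug=\abs u(\abs u-a)$ and
$\abs u\ge3a/4$, so their sum is at least
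\[
 \frac{4\abs u}{\abs u+a}\,W(u)+\abs u\big(2\abs u-a\big)v^2\ge\frac34\big(W(u)+v^2\big).
\]
Inserting these bounds in~\eqref{eq:test} gives
\[
 \int_T\phi\Big(\eps\abs{\nabla\M}^2+\frac{3}{4\eps}\big(W(u)+v^2\big)\Big)
 \le\delta\int_B\phi\,\eps\abs{\nabla\M}^2+O(\sqrt\eps).
\]
We conclude by~\eqref{eq:compare} and~\eqref{eq:small}.
\end{proof}

\begin{corollary}\label{cor:discrepancy}
We have $\xi_\eps^+\to0$ in $L^1_{\rm loc}(B)$. Moreover, for $\delta$ and $\phi$ as in
Lemma~\ref{lem:wells},
\begin{equation}\label{eq:wells}
 \limsup_{\eps\to0}\int_T\phi\,\zeta_\eps\le C\delta\int_B\phi\,\dd\zeta_\star .
\end{equation}
\end{corollary}

\begin{proof}
By~\eqref{eq:small}, the area of $B\setminus T$ is at most $C\eps/W(a-\delta)$. Hence
$\int_{B\setminus T}\xi_\eps^+\to0$ by Lemma~\ref{lem:blowup}. On $T$ we use
$\xi_\eps^+\le\eps\abs{\nabla\M}^2$, Lemma~\ref{lem:wells} and~\eqref{eq:bounds}.
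Altogether, $\limsup_{\eps\to0}\int_B\phi\,\xi_\eps^+\le C\delta\max\phi$, and $\delta$
is arbitrary. Now~\eqref{eq:wells} follows from Lemma~\ref{lem:wells}, because
$\eps\abs{\nabla\M}^2\le2\zeta_\eps+2\xi_\eps^+$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We denote by $\partial_r$ and $\partial_\tau$ the radial derivative and the
arc-length derivative along circles centred at the origin. For $0<r<R$, set
\[
 Z_\eps(r):=\frac1r\int_{B_r}\zeta_\eps,\qquad Z_\star(r):=\frac{\zeta_\star(B_r)}r ,
\]
so that
\begin{equation}\label{eq:circle}
 \int_{\partial B_r}\zeta_\eps=Z_\eps(r)+rZ_\eps'(r).
\end{equation}
Call $r$ \emph{admissible} if $\zeta_\star(\partial B_r)=0$. All but countably many
radii are admissible, and $Z_\eps(r)\to Z_\star(r)$ for each of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $Z_\star$ has a limit at $0$. We then choose circles on
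which~\eqref{eq:circle} is close to this limit, and count the transitions on them.

\begin{step}[The Pohozaev identity]
By~\eqref{eq:V}, the full potential $\eps^{-2}f_\eps$ differs by an additive constant
from $P:=\zeta_\eps+G$, where
\[
 G:=\frac{(\rho^2-1)^2}{4\eps^2}-\frac{b(\rho-1)}{2\eps}-\frac{b^2(\rho^2-1)}{4\eps}.
\]
The system reads $\Delta\Q=\partial_\Q P$, $\eps\Delta\M=\partial_\M P$. We multiply
these equations by $(x\cdot\nabla)\Q$ and $(x\cdot\nabla)\M$ respectively, add them,
and integrate by parts on $B_r$. This gives
\[
 \int_{\partial B_r}P-\frac2r\int_{B_r}P=\frac12\int_{\partial B_r}
 \Big(\abs{\partial_r\Q}^2-\abs{\partial_\tau\Q}^2
 +\eps\abs{\partial_r\M}^2-\eps\abs{\partial_\tau\M}^2\Big).
\]
Now $\frac\eps2\big(\abs{\partial_r\M}^2-\abs{\partial_\tau\M}^2\big)
=\eps\abs{\partial_r\M}^2-\xi_\eps-\zeta_\eps$. Using~\eqref{eq:circle}, we obtain
\begin{equation}\label{eq:pohozaev}
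 2rZ_\eps'(r)=\int_{\partial B_r}\big(\eps\abs{\partial_r\M}^2-\xi_\eps\big)+\omega_\eps(r),
\end{equation}
where
\[
 \omega_\eps(r):=\frac2r\int_{B_r}G
 +\int_{\partial B_r}\Big(\frac12\abs{\partial_r\Q}^2-\frac12\abs{\partial_\tau\Q}^2-G\Big).
\]
By~\eqref{eq:L6}, the function $\abs G+\abs{\nabla\Q}^2$ is bounded in $L^3(B)$.
Fubini's theorem and H\"older's inequality yield, for $0<t<R$,
\begin{equation}\label{eq:omega}
 \int_0^t\abs{\omega_\eps(r)}\frac{\dd r}r
 \le3\int_{B_t}\frac{\abs G+\abs{\nabla\Q}^2}{\abs x}\le Ct^{1/3}.
\end{equation}

Introduce the non-negative quantity
\[
 D_\eps(r):=\int_{\partial B_r}\big(\eps\abs{\partial_r\M}^2+\abs{\xi_\eps}\big)
 +\abs{\omega_\eps(r)} .
\]
Since $\abs{\xi_\eps}=2\xi_\eps^+-\xi_\eps$, identity~\eqref{eq:pohozaev} implies
\begin{equation}\label{eq:D}
 2r\abs{Z_\eps'(r)}\le D_\eps(r)
 \le2rZ_\eps'(r)+2\int_{\partial B_r}\xi_\eps^++2\abs{\omega_\eps(r)} .
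\end{equation}
We integrate the second inequality against $\dd r/r$ and apply
Corollary~\ref{cor:discrepancy} and~\eqref{eq:omega}. For admissible $0<s<t<R$, this
gives
\begin{equation}\label{eq:monotone}
 0\le\limsup_{\eps\to0}\int_s^tD_\eps(r)\frac{\dd r}r
 \le2\big(Z_\star(t)-Z_\star(s)\big)+Ct^{1/3}.
\end{equation}
In particular, $Z_\star(s)\le Z_\star(t)+Ct^{1/3}$. As $Z_\star$ is left-continuous,
this holds for all $0<s<t<R$. Letting $s\to0$ and then $t\to0$, we see that
$Z_\star$ is bounded and has a limit at $0$. That limit is $2\Theta$, where
$\Theta=\Theta(x_0)$.
\end{step}

\begin{step}[Choice of the circles]
Fix $0<\delta\le a/4$ and set $S_\eps(r):=\int_{T\cap\partial B_r}\zeta_\eps$. For
$3s<R$, we apply~\eqref{eq:wells} with
$\mathbf 1_{B_{2s}}\le\phi\le\mathbf 1_{B_{3s}}$ and get
\begin{equation}\label{eq:S}
 \limsup_{\eps\to0}\int_s^{2s}S_\eps(r)\frac{\dd r}r
 \le C\delta\,\frac{\zeta_\star(B_{3s})}s\le C\delta .
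\end{equation}
Take $s_k\to0$ with $s_k$ and $2s_k$ admissible. Then
$Z_\star(2s_k)-Z_\star(s_k)\to0$. By~\eqref{eq:monotone} and~\eqref{eq:S}, we can
choose $\eps_k\le s_k$ in our sequence so small that
\[
 Z_{\eps_k}(s_k)\to2\Theta,\qquad
 \eta_k:=\int_{s_k}^{2s_k}D_{\eps_k}(r)\frac{\dd r}r\to0,\qquad
 \int_{s_k}^{2s_k}S_{\eps_k}(r)\frac{\dd r}r\le C\delta .
\]
The interval $(s_k,2s_k)$ has mass $\log2>2/3$ for the measure $\dd r/r$. By
Chebyshev's inequality, it contains a radius $r_k$ with $D_{\eps_k}(r_k)\le3\eta_k$
and $S_{\eps_k}(r_k)\le3C\delta$. The first inequality in~\eqref{eq:D} shows that
$r_kZ'_{\eps_k}(r_k)\to0$ and $\abs{Z_{\eps_k}(r_k)-Z_{\eps_k}(s_k)}\le\eta_k/2$.

From now on $\eps=\eps_k$, $\Gamma_k:=\partial B_{r_k}$, and limits are taken as
$k\to\infty$. Recalling~\eqref{eq:circle}, we have proved that
\begin{equation}\label{eq:good}
 \int_{\Gamma_k}\zeta_\eps\to2\Theta,\qquad
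 \int_{\Gamma_k\cap T}\zeta_\eps\le C\delta,\qquad
 \int_{\Gamma_k}\big(\eps\abs{\partial_r\M}^2+\abs{\xi_\eps}\big)\to0 .
\end{equation}
\end{step}

\begin{step}[Counting the transitions]
Consider the non-negative function $\eps^2\abs{\partial_r\M}^2+\eps\abs{\xi_\eps}$ on
$\Gamma_k$, and measure length in units of $\eps$. In these units $\Gamma_k$ has
radius $r_k/\eps\ge1$, the function is $C$-Lipschitz by~\eqref{eq:derivatives}, and
its integral tends to zero by~\eqref{eq:good}. Hence it tends to zero uniformly, and
so does
\[
 \frac{\eps^2}2\abs{\partial_\tau\M}^2-V=\eps\,\xi_\eps-\frac{\eps^2}2\abs{\partial_r\M}^2 .
\]
By Lemma~\ref{lem:blowup}, and since $\eps\nabla u$ is bounded, we deduce that
\[
 \frac{\eps^2}2\abs{\partial_\tau u}^2-W(u)\to0,\qquad V-W(u)\to0
 \qquad\text{uniformly on }\Gamma_k .
\]
Off $T$ we have $W(u)\ge W(a-\delta)>0$. Therefore, for large $k$,
\begin{equation}\label{eq:profile}
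 \partial_\tau u\ne0,\qquad
 \zeta_\eps=(1+o(1))\sqrt{W(u)/2}\,\abs{\partial_\tau u}
 \qquad\text{on }\Gamma_k\setminus T,
\end{equation}
where $o(1)$ is uniform.

Thus every $t$ with $\abs t<a-\delta$ is a regular value of $u|_{\Gamma_k}$. The
number of its preimages is finite and locally constant in $t$, hence independent of
$t$. This number is even, because $u-t$ changes sign at each preimage and $\Gamma_k$
is a closed curve. Call it $2N_k$. By~\eqref{eq:profile} and the area formula,
\begin{equation}\label{eq:count}
 \int_{\Gamma_k\setminus T}\zeta_\eps=(1+o(1))\,2N_k\,\sigma(\delta),\qquad
 \sigma(\delta):=\int_{-a+\delta}^{a-\delta}\sqrt{W(t)/2}\,\dd t .
\end{equation}
\end{step}

\begin{step}[Conclusion]
By~\eqref{eq:good} and~\eqref{eq:count}, the integers $N_k$ are bounded. Along a
subsequence they equal some $N(\delta)\in\N$, and
\[
 \abs{\Theta-N(\delta)\,\sigma(\delta)}\le C\delta ,
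\]
with $C$ independent of $\delta$. As $\delta\to0$ we have
$\sigma(\delta)\to\sigma_\beta$ by~\eqref{eq:W}, so the integers $N(\delta)$ converge
to $\Theta/\sigma_\beta$. Hence $\Theta(x_0)\in\sigma_\beta\N$, and $x_0$ was an
arbitrary point of $\Omega\setminus\spt\mu_\star$.

Finally, the multiplicity of a rectifiable measure equals its density almost
everywhere on the carrying set~\cite[Theorem~2.83]{AFP}. By Theorem~\ref{thm:CDS},
$\mathfrak v_\star=\Theta$ at $\Hm^1$-a.e.\ point of $\mathfrak S_\star$. So $\Theta$
represents $\mathfrak v_\star$, and $\sigma_\beta^{-1}\mathbb V_\star$ has integer
multiplicity.\qedhere
\end{step}
\end{proof}

\begin{remark}
The hypothesis $\sqrt2\beta\ge1$ is used only in Section~\ref{sec:asymp}. For
$b<1$, the limit system in the proof of Lemma~\ref{lem:blowup} has the constant
solution $(\bar u,\bar v)=(0,\sqrt{1-b})$, so the Liouville argument does not apply.
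We make no claim about that range.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{B} F.~Bethuel,
Asymptotics for two-dimensional vectorial Allen--Cahn systems,
\emph{Acta Math.} \textbf{234} (2025).

\bibitem{Bisht} K.~Bisht, Y.~Wang, V.~Banerjee and A.~Majumdar,
Tailored morphologies in two-dimensional ferronematic wells,
\emph{Phys. Rev. E} \textbf{101} (2020), 022706.

\bibitem{CDS1} G.~Canevari, F.~L.~Dipasquale and B.~Stroffolini,
The formation of gradient-driven singular structures of codimension one and two in
two-dimensions: The case study of ferronematics. Part~I: Energy estimates and
compactness results, arXiv:2505.07506.

\bibitem{CDS2} G.~Canevari, F.~L.~Dipasquale and B.~Stroffolini,
The formation of gradient-driven singular structures of codimension one and two in
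two-dimensions: The case study of ferronematics. Part~II: Refined structure of the
energy-concentration set, arXiv:2606.12644.

\bibitem{CMSW} G.~Canevari, A.~Majumdar, B.~Stroffolini and Y.~Wang,
Two-dimensional ferronematics, canonical harmonic maps and minimal connections,
\emph{Arch. Ration. Mech. Anal.} \textbf{247} (2023), 110.

\bibitem{Chen} X.~Chen,
Global asymptotic limit of solutions of the Cahn--Hilliard equation,
\emph{J. Differential Geom.} \textbf{44} (1996), 262--311.

\bibitem{DT} F.~L.~Dipasquale and Y.~Tonegawa,
Ferronematics: integrality of the limiting interface in the strong coupling regime,
arXiv:2606.15787.

\bibitem{GL} M.~A.~M.~Guaraco and S.~Lynch,
Plateau's problem via the Allen--Cahn functional, arXiv:2305.00363.

\bibitem{Gui} C.~Gui,
Even symmetry of some entire solutions to the Allen--Cahn equation in two
dimensions, arXiv:1102.4022.

\bibitem{HT} J.~E.~Hutchinson and Y.~Tonegawa,
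Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory,
\emph{Calc. Var. Partial Differential Equations} \textbf{10} (2000), 49--84.

\bibitem{Modica} L.~Modica,
A gradient bound and a Liouville theorem for nonlinear Poisson equations,
\emph{Comm. Pure Appl. Math.} \textbf{38} (1985), 679--684.

\bibitem{NT} Y.~Nagase and Y.~Tonegawa,
A singular perturbation problem with integral curvature bound,
\emph{Hiroshima Math. J.} \textbf{37} (2007), 455--489.

\end{thebibliography}

\end{document}
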